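\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\rad}{\mathfrak r}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Conformal vectors of CFT type]{Existence of conformal vectors of CFT type for simple vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simple vertex operator algebras which may have negative weights or a weight zero space of dimension greater than one. If such an algebra is self-dual, $C_2$--cofinite or quasi-lisse, we prove that a change of the Virasoro vector makes it self-dual and of CFT type, with weights in $\frac12\Z$. Hence every such grading comes from the shift construction of Dong and Mason. As applications, we obtain Poincar\'e duality for the weight zero space of every simple self-dual $\Z_{\ge0}$--graded vertex operator algebra, and positivity of conformal weights for simple currents of strongly rational algebras and for twisted modules of holomorphic ones.
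\end{abstract}
\maketitle

\section{Introduction}

A vertex operator algebra (VOA) $V=\bigoplus_n V_n$ is of CFT type if $V_n=0$ for $n<0$ and $V_0=\C\vac$. Much of the structure theory assumes that $V$ is of CFT type and self-dual. Neither property follows from simplicity, rationality and $C_2$--cofiniteness.

\begin{itemize}
\item C. Dong and G. Mason \cite{DM3} constructed many regular VOAs for which these properties fail. They start from a self-dual VOA of CFT type and \emph{shift} its Virasoro vector by the derivative of a Heisenberg field.

\item G. Mason and G. Yamskulna \cite{MY} studied $\Z_{\ge0}$--graded VOAs. Assuming that $V$ is such a shift, they found on $V_0$ a grading and a duality like those of the cohomology ring of a manifold.

\item Y. Moriwaki \cite{Mo} proved that on a simple vertex algebra a self-dual VOA structure of CFT type is unique up to automorphisms, provided that one exists.

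\item R. McRae \cite{Mc} compared different conformal vectors in his proof of rationality of exceptional $\mathcal W$--algebras. The recent orbifold theorems in \cite{R} and \cite{Reg} assume CFT type; the second one does not require self-duality.
\end{itemize}

The papers \cite{DM3, MY} suggest the converse problem: does shifting account for \emph{all} the examples? Equivalently, does the structure in Moriwaki's theorem always exist? To our knowledge this has remained open, even for regular VOAs. We show that the answer is positive if half-integral weights are allowed, and that rationality is not needed.

Our approach comes from the work of D. Adamovi\'c and A. Kontrec \cite{AK} on the Bershadsky--Polyakov algebra $\mathcal W_k$, which builds on T. Arakawa's paper \cite{Ar}. They add $\frac12DJ$ to the standard Virasoro vector, which turns a $\frac12\Z$--grading into a $\Z$--grading. Then they exclude highest weights by testing relations in the new Zhu algebra on contragredient and spectrally flowed modules. We carry out this change of the Virasoro vector in the opposite direction, for an arbitrary simple VOA. The shift is read off from the charge of a distinguished vector $\chi$ in the contragredient module $V'$. There is one linear obstruction. In the quasi-lisse case we exclude it by Zhu's relations for trace functions, which replace the explicit relations of \cite{AK}.

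We say that a conformal vector is of \emph{strong CFT type} if it makes $V$ a self-dual $\frac12\Z_{\ge0}$--graded VOA with one-dimensional weight zero space (cf. Definition \ref{def-strong}). We prove (cf. Theorem \ref{criterion} and Propositions \ref{shape}, \ref{unique}, \ref{selfdual}, \ref{quasilisse}):

\begin{theorem}\label{main}
Let $(V,\omega)$ be a simple vertex operator algebra. Assume that $V$ is self-dual, or $C_2$--cofinite, or quasi-lisse.
\begin{itemize}
\item[(1)] There is $h\in V_1$ such that $\tw=\omega+Dh$ is a conformal vector of strong CFT type.
\item[(2)] We have
$$\omega=\tw+DJ+D^2x,\qquad L(0)=\tL(0)-J_0,$$
where $x\in V_0$, and $J\in V_1$ is a Heisenberg field, primary of weight one for $\tw$, with $J_0$ diagonalizable.
\item[(3)] The vector $\tw$ in (1) is unique up to an automorphism of the vertex algebra $V$ which preserves every $V_n$.
\end{itemize}
\end{theorem}

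Weak modules and the subspace $C_2(V)$ do not depend on the conformal vector. So for these algebras, questions about them reduce to the case of strong CFT type.

Table \ref{tab} shows that the statement is sharp (cf. Section \ref{examples}). The first row needs half-integral weights, and the second needs the term $D^2x$. The third is a simple VOA for which no $h$ as in (1) exists.

\begin{table}[h!]
\begin{center}
\caption{Three simple vertex operator algebras.}\label{tab}
\begin{tabular}{l|c|c}
\textbf{Vertex algebra} & \textbf{Given vector $\omega$} & \textbf{Vector $\tw$}\\
\hline
$\mathcal W_k$, $k\ne-1,-\frac32,-3$ & $\omega_{\rm st}+\frac12DJ$ & $\omega_{\rm st}$\\
$L_1(sl_2)$ & $\omega_{\rm sug}+\frac12DH+D^2e$ & $\omega_{\rm sug}$\\
Heisenberg--Virasoro, level zero & standard & none
\end{tabular}
\end{center}
\end{table}

In the $\Z_{\ge0}$--graded case, the shift hypothesis of \cite{MY} is no longer needed for Poincar\'e duality. If $V$ is simple and self-dual, then $V_0$ is a connected graded algebra with Poincar\'e duality. Its top degree is $(\widetilde c-c)/6$, where $c$ and $\widetilde c$ are the central charges of $\omega$ and $\tw$ (cf. Theorem \ref{poincare}).

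The method also gives results about algebras which are already of CFT type. Every non-trivial simple current of a strongly rational VOA has positive conformal weight. So does every $g$--twisted module of a holomorphic strongly rational VOA, for $g\ne1$ of finite order (cf. Theorem \ref{currents}). The latter statement is the positivity assumption in the orbifold construction of \cite{EMS}. S. M\"oller \cite{Moe} proved that these weights are non-negative and conjectured that they are positive.

\subsection*{Setup}
\begin{itemize}
\item Modes are defined by $Y(a,z)=\sum_n a_nz^{-n-1}$. We put $L(n)=\omega_{n+1}$ and $D=L(-1)$.
\item $V_n$ is the eigenspace of $L(0)$, and $V_{\le0}=\bigoplus_{n\le0}V_n$. The words ``graded'' and ``homogeneous'' and the symbol $\wt$ refer to $L(0)$, unless stated otherwise.
\item For $\tw=\omega+Dh$ we put $\tL(n)=\tw_{n+1}=L(n)-(n+1)h_n$. The generalized eigenspaces of $\tL(0)$ are written with upper indices, as $V^\delta$.
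\item $o(a)=a_{\wt a-1}$ for homogeneous $a$, and $o$ is extended linearly.
\end{itemize}

\section{Preliminaries}

This section fixes conventions and lists the known results used in the proof of Theorem \ref{main}.

\subsection{Vertex operator algebras and conformal vectors}

We use the definition of a VOA from \cite{FHL, LL}. Thus $V=\bigoplus_{n\ge n_0}V_n$ is $\Z$--graded and $\dim V_n<\infty$. There is no condition on $n_0$ or on $V_0$. We have $(Da)_n=-na_{n-1}$ and
\begin{align}
[a_m,Y(b,z)]&=\sum_{j\ge0}\binom mj z^{m-j}Y(a_jb,z),\label{comm}\\
a_nb&=\sum_{j\ge0}(-1)^{n+j+1}\frac{D^j}{j!}\,b_{n+j}a.\label{skew}
\end{align}
The ideals of $V$ are its $V$--submodules. The ideal generated by $b$ is spanned by the vectors $a_nb$, where $a\in V$ and $n\in\Z$ (cf. \cite{LL}).

A \textbf{graded derivation} is a derivation of all the products $a_nb$ which preserves every $V_n$. It commutes with $D$, and its semisimple and nilpotent parts are graded derivations. For $a\in V_1$, the mode $a_0$ is a graded derivation which depends only on $a$ modulo $DV_0$. By \eqref{skew},
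\begin{equation}\label{a0a}
a_0a\in DV_0,\qquad a_0\omega\in D^2V_0 .
\end{equation}
In particular, $a$ is congruent modulo $DV_0$ to its component in the generalized kernel of $a_0$.

\begin{definition}\label{def-strong}
A vector $\omega'\in V$, with modes $L'(n)=\omega'_{n+1}$, is a conformal vector of \textbf{strong CFT type} if:
\begin{enumerate}
\item the $L'(n)$ satisfy the Virasoro relations and $L'(-1)=D$;
\item $L'(0)$ is diagonalizable, its eigenvalues lie in $\frac12\Z_{\ge0}$, its eigenspaces are finite-dimensional, and its kernel is $\C\vac$;
\item $L'(1)$ annihilates the kernel of $L'(0)-1$.
\end{enumerate}
\end{definition}

For simple $V$, and given (1) and (2), condition (3) is equivalent to self-duality by H. Li's criterion \cite{Li1}. For half-integral weights, contragredients are taken as in \cite[Section 2.2]{AK}. We will only use condition (3) itself.

\subsection{The contragredient module}

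The graded dual $V'$ is a $V$--module \cite{FHL}, and $V$ is \textbf{self-dual} if $V'\cong V$. For $f\in V'$, $a\in V_m$ and $v\in V$,
\begin{equation}\label{dual}
(o(a)f)(v)=(-1)^m\sum_{j\ge0}\frac1{j!}\,f\big((L(1)^ja)_{m-1-j}v\big).
\end{equation}

\subsection{The $C_2$--algebra}\label{c2}

Let $C_2(V)$ be the span of the vectors $a_nb$ with $n\le-2$; it contains $DV$. The quotient $R_V=V/C_2(V)$ is a graded Poisson algebra, with product $a_{-1}b$ and bracket $a_0b$ \cite{Z}.

Li's filtration $F^p$ of $V$ satisfies $F^1=C_2(V)$ and $(F^p)_{-1}F^r\subset F^{p+r}$, and $\bigcap_pF^p=0$ when the grading is bounded below \cite{Li2}. Hence $\vac\notin C_2(V)$.

The VOA $V$ is \textbf{$C_2$--cofinite} if $\dim R_V<\infty$. It is \textbf{quasi-lisse} if $R_V$ is finitely generated and its reduced spectrum has finitely many symplectic leaves. In both cases
\begin{equation}\label{hp0}
\dim R_V/\{R_V,R_V\}<\infty .
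\end{equation}
In the quasi-lisse case this is a theorem of P. Etingof and T. Schedler \cite{ES}; see also \cite{ArK}.

\subsection{Trace functions}\label{traces}

We need the following facts from \cite[Section 4]{Z} and \cite{DLM}. Put
$$Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_n a[n]z^{-n-1}.$$
Then $(V,Y[\,\cdot\,,z],\vac,\omega-\frac c{24}\vac)$ is a VOA isomorphic to $V$. Its grading $V=\bigoplus V_{[n]}$ is given by
\begin{equation}\label{L0}
L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).
\end{equation}
The formal series $Z(v)=\sum_n\big(\tr_{V_n}o(v)\big)q^n$ satisfy
\begin{equation}\label{zhu}
Z(a[0]b)=0,\qquad Z(a[-2]b)+\sum_{k\ge2}(2k-1)E_{2k}(q)\,Z(a[2k-2]b)=0,
\end{equation}
where $E_{2k}(q)=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{n\ge1}\sigma_{2k-1}(n)q^n$. These are identities of formal series and hold for every VOA. For $k\ge2$, the series $E_{2k}$ has weight $2k$ in the graded polynomial ring
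$$\mathcal M=\C[E_4,E_6]\subset\C[[q]].$$

\section{The functional $\chi$ and the weight one space}

From now on $V$ is a simple VOA. In this section we construct a functional which replaces the projection onto $\C\vac$, and use it to define a bilinear form on $V_1$. The first lemma is a form of the locality of $V_0$, studied by Dong and Mason in \cite{DM2}.

\begin{lemma}\label{chi}
For $x\in V_0$, the operator $x_{-1}$ has exactly one eigenvalue $\chi(x)$ on $V$. The function $\chi$ is linear. Extend it by zero on $V_n$, $n\ne0$. Then:
\begin{itemize}
\item[(1)] $\chi(\vac)=1$, $\chi(a_{-1}b)=\chi(a)\chi(b)$ and $\chi(C_2(V))=0$;
\item[(2)] $\chi$ is invariant under automorphisms preserving every $V_n$, and $\chi\circ d=0$ for every graded derivation $d$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{comm}, $[x_{-1},a_n]$ is a sum of modes of vectors of weight less than $\wt a$. So every mode is annihilated by a power of $\operatorname{ad}x_{-1}$. It follows that the generalized eigenspaces of $x_{-1}$ are ideals, and there is only one.

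The weight zero part of $R_V$ is a finite-dimensional commutative algebra, and it is non-zero by Section \ref{c2}. The class of $x-\chi(x)\vac$ in it is nilpotent. So this algebra is local and $\chi$ is its residue map. Elements of negative weight in $R_V$ are nilpotent, hence $\chi(a_{-1}b)=0$ when $\wt a=-\wt b\ne0$. This proves (1).

An automorphism $g$ conjugates $x_{-1}$ into $(gx)_{-1}$, which gives the first part of (2). The second follows by taking $g=e^{td}$.
\end{proof}

Define
$$B(a,b)=\chi(Y(a,z)b).$$
By Lemma \ref{chi}, $B(a,b)$ is a polynomial in $z^{-1}$ with constant term $\chi(a)\chi(b)$. This fact will be the source of all positivity below. For homogeneous $a,b$, it is a multiple of $z^{-\wt a-\wt b}$.

\begin{lemma}\label{ward}
\begin{itemize}
\item[(1)] If $B(a,V)=0$ or $B(V,a)=0$, then $a=0$.
\item[(2)] If $u\in V$, $m\ge0$ and $\chi\circ u_m=0$, then
$$B(a,u_mb)+\sum_{j=0}^m\binom mj z^{m-j}B(u_ja,b)=0.$$
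\item[(3)] $B(Da,b)=\partial_zB(a,b)=-B(a,Db)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $B(V,a)=0$, the ideal generated by $a$ lies in $\ker\chi$, so $a=0$. By \eqref{skew} and $\chi\circ D=0$, exchanging the arguments of $B$ only changes $z$ to $-z$. This proves (1). Assertion (2) follows from \eqref{comm}, and (3) from the case $u=\omega$, $m=0$.
\end{proof}

For $a,b\in V_1$ put
$$\langle a,b\rangle=\chi(a_1b),\qquad \lambda(a)=\chi(L(1)a).$$
The form is symmetric by \eqref{skew}, and it is invariant under graded derivations. Let $\rad\subset V_1$ be its radical. Comparing weights, we see that $a\in\rad$ if and only if $\chi\circ a_1=0$ on the whole of $V$. For $x\in V_0$ we have $\langle a,Dx\rangle=\chi(a_0x)=0$, so
$$DV_0\subset\rad .$$

\begin{proposition}\label{nilp}
If $a\in\rad$, then $a_0$ is nilpotent on every $V_n$.
\end{proposition}

\begin{proof}
Let $s$ be the semisimple part of $a_0$. Changing $a$ by an element of $DV_0$, we may assume that $sa=0$. Then $a_1$ commutes with $s$.

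Suppose that $s$ has an eigenspace $E\neq0$ with non-zero eigenvalue. By Lemma \ref{ward}(1) there are homogeneous $u\in E$ and $v\in V$ with $B(u,v)\ne0$. Choose them so that $\wt u+\wt v$ is minimal. Write $u=a_0u'$, where $u'\in E$ has the same weight as $u$. Lemma \ref{ward}(2) gives
$$zB(u,v)=-B(a_1u',v)-B(u',a_1v).$$
Since $a_1$ preserves $E$ and lowers weights, the right side vanishes by minimality. This is a contradiction.
\end{proof}

\section{Changing the Virasoro vector}

In this section we show that Theorem \ref{main}(1) is equivalent to a linear condition on $V_1$. We then prove parts (2) and (3) of that theorem.

\begin{theorem}\label{criterion}
Let $V$ be a simple VOA. The set $\omega+DV_1$ contains a conformal vector of strong CFT type if and only if $\lambda(\rad)=0$. If $\lambda=0$, then $\omega$ itself is of strong CFT type.
\end{theorem}

The condition $\lambda(\rad)=0$ says that the equation
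\begin{equation}\label{eq-h}
\lambda=2\langle h,\,\cdot\,\rangle
\end{equation}
has a solution $h\in V_1$. For $\tw=\omega+Dh$, this equation is the same as $\chi\circ\tL(1)=0$. Formally it describes the critical points of the shifted central charge $c+12\lambda(h)-12\langle h,h\rangle$, in analogy with $c$--extremization in physics \cite{BB}.

\subsection{Construction of the new conformal vector}\label{construction}

Let $h$ be a solution of \eqref{eq-h}. The modes of $h$ need not form a Heisenberg algebra, so we do not yet know that $\tw$ is a Virasoro vector. Write $h_0=s-N$, where $s$ is the semisimple part of $h_0$. By \eqref{a0a},
\begin{equation}\label{h0w}
h_0\tw\in D^2V_0 .
\end{equation}
Hence the components of $\tw$ on which $s$ has non-zero eigenvalue lie in $D^2V_0$. Adding an element of $DV_0$ to $h$ affects neither $h_0$ nor \eqref{eq-h}. So we may and do assume that
$$s\tw=0 .$$
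If $\lambda=0$, we take $h=0$.

Now $V^\delta$, $\delta\in\C$, is the eigenspace of $L(0)-s$, and $\tL(0)=\delta+N$ on $V^\delta$. The space $V$ is bigraded by the subspaces $V_n\cap V^\delta$, and
$$a_nb\in V^{\delta+\epsilon-n-1}\qquad(a\in V^\delta,\ b\in V^\epsilon).$$
Put $K=\tL(1)$. Since $\tw\in V_2\cap V^2$, the operator $K$ lowers both degrees by one. We have $\chi\circ K=0$ by \eqref{eq-h}, and $\chi\circ s=\chi\circ N=0$ by Lemma \ref{chi}. In particular, $\chi(V^\delta)=0$ for $\delta\ne0$.

For $a\in V^\delta$ and $b\in V^\epsilon$ it follows that $B(a,b)$ is a multiple of $z^{-\delta-\epsilon}$. Thus $z^2B(Da,b)=-(\delta+\epsilon)zB(a,b)$, and Lemma \ref{ward}(2) with $u=\tw$, $m=2$ becomes
\begin{equation}\label{key}
B(Ka,b)+B(a,Kb)+z\,B\big((\delta-\epsilon+2N)a,\,b\big)=0 .
\end{equation}

\begin{lemma}\label{positive}
We have $V^0=\C\vac$, and $V^\delta=0$ for $\delta\notin\frac12\Z_{\ge0}$.
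\end{lemma}

\begin{proof}
It suffices to show that the bigraded subspace
$$W=\ker\chi\cap\bigoplus_{\delta\notin\frac12\Z_{>0}}V^\delta$$
is zero. It is stable under $K$ and $N$. Suppose that $W\ne0$, and let $n$ be minimal with $W\cap V_n\ne0$. For some $\delta$ there is a non-zero $a\in W\cap V_n\cap V^\delta$ with $Na=0$. By minimality, $Ka=0$.

Choose $b\in V_m\cap V^\epsilon$ with $B(a,b)\ne0$ and $m$ minimal. Then $B(a,Kb)=0$, so \eqref{key} gives $\epsilon=\delta$. Therefore $B(a,b)$ is a non-zero multiple of $z^{-2\delta}$. As it is a polynomial in $z^{-1}$, we get $2\delta\in\Z_{\ge0}$, and hence $\delta=0$. But then $B(a,b)=\chi(a)\chi(b)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{vir}
We have $N\tw=0$, and the $\tL(n)$ satisfy the Virasoro relations.
\end{lemma}

\begin{proof}
By \eqref{h0w} and Lemma \ref{positive},
$$N\tw\in D^2V_0\cap V^2\subset D^2V^0=0 .$$
So $\tw_1\tw=2\tw$. Also $\tw_0\tw=D\tw$, because $\tw_0=D$. Since $\tw_n\tw\in V^{3-n}$, we have $\tw_3\tw\in\C\vac$ and $\tw_n\tw=0$ for $n\ge4$. Finally, \eqref{skew} gives $\tw_2\tw=-\tw_2\tw$. These are the products of a Virasoro vector.
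\end{proof}

Put $P^\delta=V^\delta\cap\ker K$. This space is graded, and it is $N$--stable by Lemma \ref{vir}.

\begin{lemma}\label{semisimple}
\begin{itemize}
\item[(1)] $P^1=V^1$ and $V=\sum_{j,\delta}D^jP^\delta$.
\item[(2)] If $a\in P^\delta$ and $B(a,P^\delta)=0$, then $a=0$.
\item[(3)] $N=0$, and every $V^\delta$ is finite-dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $KV^1\subset\C\vac\cap\ker\chi=0$. So $V^\delta=P^\delta$ for $\delta\le1$. Let $\delta>1$. By induction, $V^{\delta-1}$ is spanned by vectors $D^jp$ with $p\in P^\epsilon$, and we may take $\epsilon>0$ since $D\vac=0$. The Virasoro relations give
$$KD^{j+1}p=(j+1)D^j(2\epsilon+j+2N)p .$$
The operator $2\epsilon+j+2N$ is invertible on $P^\epsilon$. So $K$ maps $DV^{\delta-1}$ onto $V^{\delta-1}$, and $V^\delta=P^\delta+DV^{\delta-1}$.

(2) For $\epsilon\ne\delta$, the operator $\delta-\epsilon+2N$ is invertible on $P^\delta$. Hence \eqref{key} gives $B(P^\delta,P^\epsilon)=0$. If moreover $B(a,P^\delta)=0$, then $B(a,V)=0$ by (1) and Lemma \ref{ward}(3). So $a=0$.

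(3) For $\epsilon=\delta$, relation \eqref{key} gives $B(NP^\delta,P^\delta)=0$. Thus $NP^\delta=0$ by (2), and $N=0$ by (1).

Let $0\ne a\in P^\delta\cap V_n$. By (2) there is $b\in P^\delta\cap V_m$, for some $m$, with $B(a,b)\ne0$. Computing the power of $z$ in both gradings, we get $n+m=2\delta$. Hence $n_0\le n\le2\delta-n_0$, and $P^\delta$ is finite-dimensional. By (1), so is $V^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $\lambda(\rad)=0$, then $\tw$ is of strong CFT type by Lemmas \ref{positive}--\ref{semisimple}. If $\lambda=0$, then $\tw=\omega$.

Conversely, let $\tw=\omega+Dh$, $h\in V_1$, be any conformal vector of strong CFT type. By Lemma \ref{chi} we have $\chi\circ\tL(0)=0$, so $\chi(V^\delta)=0$ for $\delta\ne0$. Since $\tL(1)V^1=0$, we get $\chi\circ\tL(1)=0$. This is \eqref{eq-h}, and it implies $\lambda(\rad)=0$.
\end{proof}

\subsection{The shift and its uniqueness}

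We keep the notation of Section \ref{construction}. Let $\widetilde c$ be the central charge of $\tw$.

\begin{proposition}\label{shape}
There are $J\in V_1\cap V^1$, $x\in V_0$ and $\kappa\in\C$ such that
$$\omega=\tw+DJ+D^2x,\qquad J_nJ=\delta_{n,1}\kappa\vac,\qquad \tL(n)J=\delta_{n,0}J\qquad(n\ge0).$$
The operator $J_0=\tL(0)-L(0)$ is diagonalizable. Moreover, $\lambda(J)=-2\kappa$ and $c=\widetilde c-12\kappa$.
\end{proposition}

\begin{proof}
Let $-J$ be the component of $h$ in $V^1$. By \eqref{a0a}, $h=-J-Dx$ with $x\in V_0\cap\bigoplus_{\delta>0}V^\delta$. This gives the formula for $\omega$, and $J_0=-h_0=-s$. The formulas for $J_nJ$ and $\tL(n)J$ follow from $sJ=0$ and Lemmas \ref{positive} and \ref{semisimple}.

By \eqref{eq-h}, $\lambda(J)=2\langle h,J\rangle=-2\kappa$. The term $D^2x$ does not contribute to the component of $\omega_3\omega$ in $V^0$. Therefore
$$\tfrac c2\vac=(\tw+DJ)_3(\tw+DJ)=(\tfrac{\widetilde c}2-6\kappa)\vac. \qedhere$$
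\end{proof}

\begin{proposition}\label{unique}
Let $\omega'=\omega+Dh'$, $h'\in V_1$, be of strong CFT type. Then $\omega'=\phi(\tw)$ for a vertex algebra automorphism $\phi$ preserving every $V_n$.
\end{proposition}

\begin{proof}
Both $h$ and $h'$ satisfy \eqref{eq-h}, so $r=h'-h\in\rad$. Since $\rad$ is $h_0$--stable, the components $r^\delta\in V^\delta$ of $r$ lie in $\rad$. Clearly $r^0=0$. For $\delta\in\{\frac12,1\}$, the relation $\chi\circ(r^\delta)_1=0$ gives $B(r^\delta,V^{2-\delta})=0$. Hence $B(r^\delta,V^\delta)=0$; for $\delta=\frac12$ we use here Lemma \ref{ward}(3). By Lemma \ref{semisimple}(2), $r^{1/2}=r^1=0$.

Thus $L'(0)=\tL(0)-r_0$, where $r_0$ preserves every $V_n$ and strictly increases $\delta$. So the gradings by $L'(0)$ and by $\tL(0)$ define the same filtration $\bigoplus_{\epsilon\ge\delta}V^\epsilon$ of $V$. Each of them identifies $V$ with the associated graded vertex algebra. Composing the two identifications, we obtain an automorphism $\phi$ which preserves every $V_n$ and satisfies $\phi\tL(0)\phi^{-1}=L'(0)$.

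The vector $u=\phi^{-1}(\omega')-\tw$ lies in $V^2$, and $u_1=0$. By \eqref{skew},
$$0=u_1\tw=2u-DKu .$$
So $u=Dy$ with $y\in V^1$. Both conformal vectors are of strong CFT type, hence $u_2=-2y_1$ annihilates $V^1$. Lemma \ref{semisimple}(2) now gives $y=0$.
\end{proof}

\subsection{Examples}\label{examples}

Here are the details for Table \ref{tab}.

Let $V=\mathcal W_k$, $k\ne-1,-\frac32,-3$, with the vector $\omega=\omega_{\rm st}+\frac12DJ$ of \cite{AK}, where $J$ is now the standard generator. Then $V_1=\C J\oplus\C G^+$, $\rad=\C G^+$ and $\lambda(J)=-\langle J,J\rangle=-\frac{2k+3}3$. So $h=-\frac12J$ solves \eqref{eq-h}, and $G^\pm$ acquire weight $\frac32$. By Proposition \ref{unique}, no other choice of $h$ gives a conformal vector of strong CFT type with integral weights. This includes the rational $C_2$--cofinite algebras of \cite{Ar} with $k\ge-\frac12$.

Let $V=L_1(sl_2)$, with standard generators $e,H,f$. The vector $\omega=\omega_{\rm sug}+\frac12DH+D^2e$ is the Urod conformal vector of \cite{BFL}. Here $V_0=\C\vac\oplus\C e$, $V_1=\C H\oplus\C De$ and $\rad=\C De$. The solutions of \eqref{eq-h} give the vectors $\omega_{\rm sug}+tD^2e$, $t\in\C$. Only for $t=0$ does such a vector have weight two for its own grading. So $x=e$ up to a multiple of $\vac$.

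Let $V$ be the simple Heisenberg--Virasoro VOA at level zero (cf. \cite{Bi}). It is generated by $\omega$ and a vector $I\in V_1$ with $I_nI=0$ for $n\ge0$ and $L(1)I=\vac$. Then $V_1=\rad=\C I$ and $\lambda(I)=1$, so the condition of Theorem \ref{criterion} fails.

\section{Self-dual vertex operator algebras}

In this section we regard $\chi$ as a vector of weight zero in the module $V'$. From \eqref{dual} and Lemma \ref{chi} we get
\begin{equation}\label{charge}
x_{-1}\chi=\chi(x)\chi\quad(x\in V_0),\qquad a_0\chi=-\lambda(a)\chi\quad(a\in V_1).
\end{equation}

\begin{proposition}\label{selfdual}
If $V$ is simple and self-dual, then $\lambda(\rad)=0$.
\end{proposition}

\begin{proof}
Let $a\in\rad$. By Proposition \ref{nilp}, $a_0$ has no non-zero eigenvalue on $V\cong V'$. So $\lambda(a)=0$ by \eqref{charge}.
\end{proof}

\begin{theorem}\label{poincare}
Let $V$ be a simple self-dual VOA with $V_n=0$ for $n<0$. Put $A^\delta=V_0\cap V^\delta$ and $d=(\widetilde c-c)/6$. Then $d\in\frac12\Z_{\ge0}$, and
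$$V_0=\bigoplus_{0\le\delta\le d}A^\delta$$
is a commutative algebra graded by $\delta$, with $\dim A^0=\dim A^d=1$. The multiplication $A^\delta\times A^{d-\delta}\to A^d$ is a perfect pairing.
\end{theorem}

\begin{proof}
Here $C_2(V)\cap V_0=0$, so $V_0$ is the weight zero part of $R_V$. It is therefore a commutative local algebra, graded by the $A^\delta$, and $A^0=\C\vac$.

By \eqref{dual}, an isomorphism $V'\cong V$ identifies the $V_0$--module $V_0$ with its linear dual. The socle of the dual is $\C\chi$. So the socle of $V_0$ is spanned by the image $t$ of $\chi$. By \eqref{charge} and Proposition \ref{shape},
$$\tL(0)t=J_0t=2\kappa t=dt .$$
The non-zero component of highest degree lies in the socle, so it equals $A^d=\C t$. Every non-zero ideal contains the socle, and hence the pairing is perfect.
\end{proof}

\section{$C_2$--cofinite and quasi-lisse vertex operator algebras}

In this section we prove that $\lambda(\rad)=0$ under the condition \eqref{hp0}. This completes the proof of Theorem \ref{main}. The use of trace functions to study $V_1$ goes back to Dong and Mason \cite{DM1}, and the finite generation argument below to \cite{Z, ArK}. We need neither convergence nor modular transformations of traces.

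\begin{lemma}\label{trivial}
Let $a\in\rad$, and let $U$ be the vertex subalgebra generated by $a$ and $V_{\le0}$. For $u,u'\in U$ we have:
\begin{itemize}
\item[(1)] $\chi(Y(u,z)u')=\chi(u)\chi(u')$;
\item[(2)] $\chi(u)$ is the only eigenvalue of $o(u)$ on $V$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{proposition}\label{quasilisse}
If $V$ is simple and $\dim R_V/\{R_V,R_V\}<\infty$, then $\lambda(\rad)=0$.
\end{proposition}

\begin{proof}
Let $a\in\rad$ and put $\mu=\frac12\lambda(a)$. By \eqref{L0} there is a unique $\hat a\in V_{[1]}$ with $\hat a-a\in V_{\le0}$. Its component in $V_0$ is $\frac12L(1)a$. So $\hat a\in U$ and $\chi(\hat a)=\mu$. Define
$$v_m=\hat a[-1]^m\vac\in U\cap V_{[m]}\qquad(m\ge0).$$
For $u\in U$, Lemma \ref{trivial}(1) gives
$$\chi(Y[\hat a,z]u)=\chi(e^{zL(0)}\hat a)\chi(u)=\mu\chi(u).$$
Hence $\chi(v_m)=\mu^m$, and Lemma \ref{trivial}(2) yields
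\begin{equation}\label{Zvm}
Z(v_m)=\mu^mZ(\vac).
\end{equation}

Grade $\mathcal M\otimes V$ by the sum of the modular weight and the $L[0]$--weight. Let $O$ be the $\mathcal M$--submodule generated by all the vectors
$$u[0]v,\qquad u[-2]v+\sum_{k\ge2}(2k-1)E_{2k}\otimes u[2k-2]v\qquad(u,v\in V).$$
It is a graded submodule. By \eqref{zhu}, the $\mathcal M$--linear extension of $Z$ factors through $Q=(\mathcal M\otimes V)/O$. The grading of $Q$ is bounded below, and
$$Q/(E_4Q+E_6Q)\cong R_V/\{R_V,R_V\}$$
because the two VOA structures of Section \ref{traces} are isomorphic. By the graded Nakayama lemma, $Q$ is a finitely generated, hence Noetherian, $\mathcal M$--module.

It follows that some $v_m$ lies in the submodule of $Q$ generated by $v_0,\dots,v_{m-1}$. Taking homogeneous components, we get
$$v_m=\sum_{j<m}f_jv_j\quad\text{in }Q,$$
where $f_j\in\mathcal M$ has weight $m-j>0$. We apply $Z$, use \eqref{Zvm} and cancel $Z(\vac)\ne0$. This gives
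$$\mu^m=\sum_{j<m}\mu^jf_j\quad\text{in }\mathcal M .$$
The component of weight zero of this equation is $\mu^m=0$. Hence $\lambda(a)=0$.
\end{proof}

\begin{remark}
Let $V$ be as in Theorem \ref{main}, and suppose that $a_0$ is locally nilpotent for every $a\in V_1$. Then $J_0=0$, so the given grading of $V$ is already of CFT type.
\end{remark}

\section{Positivity of conformal weights}

In this section we apply the case $\lambda=0$ of Theorem \ref{criterion} to extensions. A VOA is \textbf{strongly rational} if it is simple, rational, $C_2$--cofinite, self-dual and of CFT type. It is \textbf{holomorphic} if it is its own only irreducible module.

\begin{proposition}\label{group}
Let $G$ be a finite group of automorphisms of a simple VOA $V$. If $L(1)V_1^G=0$, then $V$ is self-dual and of CFT type.
\end{proposition}

\begin{proof}
By Lemma \ref{chi}(2), $\lambda$ is $G$--invariant. It vanishes on $V_1^G$, so averaging over $G$ gives $\lambda=0$. Now apply Theorem \ref{criterion}.
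\end{proof}

We will use the following results for a strongly rational VOA $A$.
\begin{itemize}
\item[(a)] The $A$--modules form a modular tensor category with twist $e^{2\pi iL(0)}$ \cite{H}, and their conformal weights are rational \cite{DLM}. The category of $A^{\otimes m}$--modules is its $m$-th Deligne power \cite{CKM}.
\item[(b)] A commutative associative algebra in this category, with injective unit and trivial twist, is a VOA containing $A$ with the same conformal vector \cite[Theorem 3.2]{HKL}.
\item[(c)] Let $A$ be holomorphic and let $g\neq1$ be an automorphism of finite order. Then $A^g$ is strongly rational \cite{Mi, CM}, and all its irreducible modules are simple currents. The irreducible $g$--twisted $A$--module is a direct sum of irreducible $A^g$--modules not isomorphic to $A^g$ \cite[Section 5]{EMS}.
\end{itemize}

\begin{theorem}\label{currents}
Let $A$ be a strongly rational VOA.
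\begin{itemize}
\item[(1)] If $M\not\cong A$ is a simple current, then all conformal weights of $M$ are positive.
\item[(2)] If $A$ is holomorphic and $g\ne1$ is an automorphism of finite order, then all conformal weights of the irreducible $g$--twisted $A$--module are positive.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $n\ge2$ be the order of $M$, and let $M^j$, $j\in\Z/n\Z$, be its fusion powers. Their twists are roots of unity by (a). So are their self-braidings, which are the values of a quadratic form on $\Z/n\Z$. Choose $m\ge1$ such that the $m$-th powers of all these numbers equal $1$.

The $A^{\otimes m}$--modules $(M^j)^{\otimes m}$ then span a pointed braided category with trivial twist and trivial quadratic form. Such a category is equivalent to that of $\Z/n\Z$--graded vector spaces with the usual associativity and braiding \cite{JS}. We apply (b) to the group algebra of $\Z/n\Z$ and obtain a VOA
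$$V=\bigoplus_{j\in\Z/n\Z}(M^j)^{\otimes m}.$$
The summands are pairwise non-isomorphic irreducible $A^{\otimes m}$--modules, and the product of any two of them is non-zero. A non-zero ideal therefore contains a summand, and then also $A^{\otimes m}$. So $V$ is simple.

The dual group of $\Z/n\Z$ acts on $V$ with fixed point subalgebra $A^{\otimes m}$, whose weight one space is annihilated by $L(1)$. By Proposition \ref{group}, $V$ is of CFT type. Hence all conformal weights of $M^{\otimes m}$ are positive, and the same holds for $M$.

(2) This follows from (1) applied to $A^g$, together with (c).
\end{proof}

\appendix

\section{Proof of Lemma \ref{trivial}}\label{app}

Let $M\ne0$ be a graded subquotient of the $U$--module $V$ which has no proper non-zero graded submodules. We first show that
\begin{equation}\label{scalar}
Y_M(u,z)=\chi(u)\,\mathrm{Id}_M\qquad(u\in U).
\end{equation}
We say that $u\in U$ is \emph{null} if $Y_M(u,z)=0$.

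\begin{lemma}\label{schur}
Let $u\in U$ be homogeneous. Assume that $b_ju$ is null for all $j\ge0$ and all $b\in\C a+V_{\le0}$. Then $Y_M(u,z)=\gamma z^{-\wt u}\,\mathrm{Id}_M$ for some $\gamma\in\C$.
\end{lemma}

\begin{proof}
By \eqref{comm}, every mode of $u$ commutes with the action of $U$ on $M$. Being homogeneous, it is zero or bijective. Since the grading of $M$ is bounded below, only the mode $o(u)$ can be bijective. This mode has an eigenvector in a finite-dimensional weight space, so it is a scalar.
\end{proof}

\begin{proof}[Proof of \eqref{scalar}]
Put $I=V_{\le0}\cap\ker\chi$. We claim that all vectors of $I$ are null. Otherwise, let $n\le0$ be minimal such that $I\cap V_n$ contains a vector which is not null. The operator $a_0$ preserves $I\cap V_n$, and it is nilpotent there by Proposition \ref{nilp}. So there is $u\in I\cap V_n$ which is not null, while $a_0u$ is null.

The vectors $a_ju$ for $j\ge1$, and $b_ju$ for $b\in V_{\le0}$ and $j\ge0$, lie in weights less than $n$. They are null by minimality. Lemma \ref{schur} gives $Y_M(u,z)=\gamma z^{-n}\,\mathrm{Id}_M$ with $\gamma\ne0$. Therefore
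$$Y_M\big((u_{-1})^k\vac,z\big)=\gamma^kz^{-kn}\,\mathrm{Id}_M\ne0\qquad(k\ge1).$$
But $(u_{-1})^k\vac=0$ for large $k$. For $n<0$ this holds because the grading is bounded below, and for $n=0$ because $\chi(u)=0$. This contradiction proves the claim.

Next, $a_ja\in I$ for $j\ge1$, since $\langle a,a\rangle=0$. Also $a_0a\in DV_0\subset DI$. By Lemma \ref{schur}, $Y_M(a,z)=\gamma z^{-1}\,\mathrm{Id}_M$, and $\gamma=0$ by Proposition \ref{nilp}.

Thus \eqref{scalar} holds for the generators of $U$. It follows that every $u\in U$ acts as a constant scalar field $\psi(u)\,\mathrm{Id}_M$. The mode $u_{-1}$ has degree $\wt u$, so $\psi$ vanishes in non-zero weights. On $V_0$ we have $\psi=\chi$ by the claim. Hence $\psi=\chi|_U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trivial}]
Let $w\in V$ be a homogeneous eigenvector of $o(u)$. Take the $U$--submodule generated by $w$, and divide it by a graded submodule which is maximal among those not containing $w$. The quotient is a module $M$ as above, in which the image of $w$ is non-zero. By \eqref{scalar}, the eigenvalue of $o(u)$ on $w$ is $\chi(u)$. This proves (2).

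On the same module, the products of the constant fields \eqref{scalar} give
$$\chi(u_nu')=\delta_{n,-1}\chi(u)\chi(u'),$$
which is (1).
\end{proof}

\end{document}
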